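\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\lct}{\mathrm{lct}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\wt}{\mathrm{wt}}

\title{Worst singularities of plane curves via weighted multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cheltsov's description of the reduced plane curves of degree $d$ with the five smallest log canonical thresholds. It compares one weighted multiplicity with the intersection numbers of the curve with a line and a conic. The same method proves his theorems on GIT-stability of plane curves and on $\alpha$-invariants of smooth surfaces in $\mathbb{P}^3$, the latter in a slightly stronger form.
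\end{abstract}

\maketitle

We work over the field of complex numbers.

\section{Introduction}
\label{section:intro}

Fix a reduced curve $C\subset\mathbb{P}^2$ of degree $d\geqslant 3$ and a point $P\in C$. The log canonical threshold $\lct_P(\mathbb{P}^2,C)$ is the largest $\lambda$ for which the pair $(\mathbb{P}^2,\lambda C)$ is log canonical at $P$. Its least possible value is $\frac{2}{d}$, attained by $d$ concurrent lines \cite[Theorem~4.1]{Che01}. This leads to

\begin{question}
Which values come next, and which singularities produce them?
\end{question}

Cheltsov answered this in \cite{Che17}. His answer involves four series of singularities, and a family of curves from P\l oski's work on Milnor numbers \cite{Ploski}.

\begin{definition}
\label{definition:types}
Let $r\geqslant 3$. The singularity of $C$ at $P$ is of type $\mathbb{T}_r$, $\mathbb{K}_r$, $\widetilde{\mathbb{T}}_r$ or $\widetilde{\mathbb{K}}_r$ if, in some local coordinates, an equation of $C$ is respectively
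$$
x^r-xy^r,\qquad x^r-y^{r+1},\qquad x^{r-1}y-xy^r\qquad\text{or}\qquad x^{r-1}y-y^{r+1}
$$
plus terms of higher weight. The weights are those that make the binomial homogeneous.
\end{definition}

\begin{definition}
An \emph{even P\l oski curve} is a union of at least two smooth conics, any two of which meet with multiplicity $4$ at one and the same point.
\end{definition}

Our main purpose is to give a simple proof of

\begin{theorem}[{\cite[Theorem~1.10]{Che17}}]
\label{theorem:curves}
Let $d\geqslant 4$ and $c=\lct_P(\mathbb{P}^2,C)$. If $c\leqslant\frac{2d-3}{d(d-2)}$, then we are in one of the following cases:
\begin{enumerate}
\item $\mult_P(C)=d$ and $c=\frac{2}{d}$;
\item the singularity of $C$ at $P$ is of type $\mathbb{T}_{d-1}$, $\mathbb{K}_{d-1}$, $\widetilde{\mathbb{T}}_{d-1}$ or $\widetilde{\mathbb{K}}_{d-1}$, and $c$ equals $\frac{2d-3}{(d-1)^2}$, $\frac{2d-1}{d(d-1)}$, $\frac{2d-5}{d^2-3d+1}$ or $\frac{2d-3}{d(d-2)}$, respectively;
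\item $d=4$, the curve $C$ is an even P\l oski curve, and $c=\frac{5}{8}$.
\end{enumerate}
\end{theorem}

The terms of higher weight are omitted in \cite[Definition~1.9]{Che17}. They do not affect the topological type, which is what the proof in \cite{Che17} determines. For $r=3$ they can be removed by an analytic change of coordinates, since the singularities are then $\mathbb{E}_7$, $\mathbb{E}_6$, $\mathbb{D}_6$ and $\mathbb{D}_5$. In general, the theorem is false unless they are allowed.

\begin{example}
The irreducible quintic defined by $f=x^4-y^5+x^2y^3$ has a unibranch point of multiplicity $4$ at the origin, with threshold $\frac{9}{20}<\frac{7}{15}$. For $r=4$, the only unibranch binomial above is $x^4-y^5$. If the two germs were analytically isomorphic, then $f$ would lie in the ideal $(f_x,f_y)\subset\mathbb{C}\{x,y\}$. As $5xf_x+4yf_y-20f=2x^2y^3$, we could write $x^2y^3=Af_x+Bf_y$. Let $\alpha$ be the coefficient of $x$ in $A$, and $\beta$ that of $y$ in $B$. The coefficients of $x^4$, $y^5$ and $x^2y^3$ give $\alpha=0$, $\beta=0$ and $2\alpha+3\beta=1$, a contradiction.
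\end{example}

The proof in \cite{Che17} follows a bad point through four blow ups and examines its possible positions after each of them. It uses the connectedness principle, inversion of adjunction and the local inequality \cite[Theorem~13]{Che14}. Viswanathan \cite{Vis} found the sixth threshold in a similar way. Paemurru and Viswanathan \cite{PV} computed all thresholds at points of multiplicity $d-1$ from an explicit resolution. For points of smaller multiplicity, they refer to \cite{Che17,Vis}.

We argue as follows. By a theorem of Varchenko, the threshold is computed by a weighted multiplicity in suitable analytic coordinates. Such coordinates do not see the degree of $C$. But if the weight is chosen \emph{as small as possible}, then B\'ezout's theorem shows that the relevant coordinate axis can be replaced by its tangent line or by its osculating conic. The line leads to cases (1) and (2), and the conic leads to case (3). We include a proof of the form of Varchenko's theorem that we need, so that only B\'ezout's theorem and basic properties of blow ups are assumed.

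With a few more lines, we obtain the following statement about the action of $\mathrm{PGL}_3(\mathbb{C})$ on curves of degree $d$. Here $\lct(\mathbb{P}^2,C)$ is the minimum of $\lct_P(\mathbb{P}^2,C)$ over $P\in C$.

\begin{theorem}[{\cite[Theorem~1.15]{Che17}}]
\label{theorem:stability}
Suppose that $\lct(\mathbb{P}^2,C)\leqslant\frac{5}{2d}$. Then $C$ is not GIT-stable. It is GIT-semistable exactly when $\lct(\mathbb{P}^2,C)=\frac{5}{2d}$ and $C$ is an even P\l oski curve.
\end{theorem}

The method also applies to a smooth surface $S\subset\mathbb{P}^3$ of degree $d\geqslant 3$ with hyperplane class $H$. For $P\in S$, let $T_P$ be the section of $S$ by its tangent plane at $P$. Let $\alpha_P(S)$ be the supremum of all $\lambda$ such that $(S,\lambda D)$ is log canonical at $P$ for every effective $\mathbb{Q}$-divisor $D\sim_{\mathbb{Q}}H$. Tian's invariant is $\alpha(S,H)=\inf_P\alpha_P(S)$. Clearly $\alpha_P(S)\leqslant\lct_P(S,T_P)$. In the opposite direction, we prove

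\begin{theorem}
\label{theorem:surfaces}
One has $\alpha_P(S)\geqslant\min\big\{\lct_P(S,T_P),\frac{2}{d-1}\big\}$.
\end{theorem}

Since $\frac{2d-3}{d(d-2)}\leqslant\frac{2}{d-1}$, with equality only for $d=3$, this sharpens the remaining theorem of \cite{Che17}, which we recover as

\begin{corollary}[{\cite[Theorem~1.17]{Che17}}]
\label{corollary:surfaces}
Put $\Lambda=\big\{\frac{2}{d},\frac{2d-3}{(d-1)^2},\frac{2d-1}{d(d-1)},\frac{2d-5}{d^2-3d+1}\big\}$. If $\alpha_P(S)<\frac{2d-3}{d(d-2)}$, then $\alpha_P(S)=\lct_P(S,T_P)\in\Lambda$. If $\alpha(S,H)<\frac{2d-3}{d(d-2)}$, then $\alpha(S,H)=\inf_P\lct_P(S,T_P)\in\Lambda$.
\end{corollary}

\section{Preliminaries}
\label{section:preliminaries}

In this section, $P$ is a point of an arbitrary smooth surface $S$. We write $(B\cdot B')_P$ for the local intersection number, which is infinite if $B$ and $B'$ share a branch at $P$. If $\pi\colon S'\to S$ is a birational morphism, the \emph{log pull back} of a $\mathbb{Q}$-divisor $D$ is $\pi^*D-K_{S'/S}$.

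Let $X$ be a smooth analytic curve germ at $P$, given by $x_1=0$ in local coordinates $x_1,x_2$. For $t\geqslant 1$, put
$$
v_t\Big(\sum c_{ij}x_1^ix_2^j\Big)=\min\big\{ti+j\ \big|\ c_{ij}\ne 0\big\}.
$$
This valuation depends only on $X$ and $t$, because the functions with $v_t\geqslant N$ form the ideal $\sum_{ti+j\geqslant N}x_1^i\mathfrak{m}_P^j$. We extend it linearly to $\mathbb{Q}$-divisors through local equations. If $t=\frac{p}{q}$ in lowest terms, the exceptional curve of the blow up with weights $(p,q)$ has discrepancy $p+q-1$. Its coefficient in the log pull back of $D$ is therefore
\begin{equation}
\label{equation:coefficient}
1+q\big(v_t(D)-t-1\big).
\end{equation}

\begin{lemma}
\label{lemma:weights}
Let $B$ and $B'$ be effective $\mathbb{Q}$-divisors, and let $t\geqslant 1$ be rational.
\begin{enumerate}
\item[(i)] One has $v_1(B)=\mult_P(B)$, and $v_s(B)\leqslant v_t(B)\leqslant\frac{t}{s}v_s(B)$ for $1\leqslant s\leqslant t$.
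\item[(ii)] Let $Z\ni P$ be a curve that is smooth at $P$, and put $r=(X\cdot Z)_P$. Then $v_t(Z)=\min\{t,r\}$. If $t\leqslant r$, then $Z$ and $X$ define the same $v_t$, and $v_t(B)\leqslant(B\cdot Z)_P$.
\item[(iii)] One has $v_t(B)v_t(B')\leqslant t(B\cdot B')_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear, and so is (ii) for $r=1$. If $r\geqslant 2$, then $Z$ is given by $x_1=\phi(x_2)$, where $\phi$ has order $r$. This gives $v_t(Z)$. For $t\leqslant r$, the mutually inverse substitutions $x_1\mapsto x_1\pm\phi(x_2)$ do not decrease $v_t$, so they preserve it. We may then assume that $Z=X$, and the inequality in (ii) becomes $v_t(g)\leqslant\mathrm{ord}\,g(0,x_2)$.

For (iii), which is needed only in Section~\ref{section:surfaces}, write $t=\frac{p}{q}$ and substitute $x_1=z_1^p$, $x_2=z_2^q$. The pulled back divisors have multiplicities $qv_t(B)$ and $qv_t(B')$, and their local intersection number is $pq(B\cdot B')_P$.
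\end{proof}

Call a $\mathbb{Q}$-divisor $D$ \emph{critical} at $P$ if, after some sequence of point blow ups, an exceptional curve over $P$ has coefficient at least $1$ in the log pull back of $D$. For example, $cC$ is critical at $P$ if $C$ is reduced and $c=\lct_P(S,C)<1$. Also, $D$ is critical at $P$ if $(S,D)$ is not log canonical at $P$. (If a curve through $P$ has coefficient $b>1$, pass to a log resolution and keep blowing up a point of its proper transform over $P$. The coefficient of the new exceptional curve grows by $b-1$ each time.)

The next lemma is the easiest case of inversion of adjunction.

\begin{lemma}
\label{lemma:adjunction}
Let $Z\ni P$ be a curve that is smooth at $P$, let $B$ be an effective $\mathbb{Q}$-divisor with $(B\cdot Z)_P<1$, and let $\epsilon\leqslant 1$. Then $\epsilon Z+B$ is not critical at $P$.
\end{lemma}

\begin{proof}
We may assume that $\epsilon=1$. Blow up $P$. The log pull back is $Z^1+B^1+mE$, where $Z^1$ and $B^1$ are the proper transforms, $E$ is the exceptional curve, and $m=\mult_P(B)<1$. At the point $Z^1\cap E$, the divisor $B^1+mE$ meets $Z^1$ with multiplicity $(B\cdot Z)_P<1$. At any other point of $E$, the divisor $B^1$ meets $E$ with multiplicity at most $m<1$. So the hypotheses hold again at every point of $E$, and we conclude by induction on the number of blow ups.
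\end{proof}

All our proofs rest on the following proposition. Its first part is essentially Varchenko's theorem (see \cite[Theorem~6.40]{KSC}, and \cite{AN,FJ,Kawakita,Paemurru} for other proofs and extensions). Its second part tells us when $X$ can be replaced by a given curve. It is close in spirit to Paemurru's criterion \cite{Paemurru} for a coordinate system to compute the threshold, and it takes over the role of \cite[Theorem~13]{Che14}.

\begin{proposition}
\label{proposition:key}
Let $D$ be an effective $\mathbb{Q}$-divisor that is critical at $P$. Then there are a smooth germ $X$ at $P$ and a rational number $a\geqslant 1$ with the following properties.
\begin{enumerate}
\item[(i)] One has $v_a(D)\geqslant a+1$.
\item[(ii)] Let $Z\ni P$ be a curve that is smooth at $P$, and let $D=\epsilon Z+\Omega$ with $\Omega$ effective. If $(\Omega\cdot Z)_P\leqslant(X\cdot Z)_P$, then $a\leqslant(X\cdot Z)_P$.
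\end{enumerate}
\end{proposition}

\begin{proof}
Since $D$ is critical, we can blow up points $P_0=P$, $P_1\in E_1$, \dots, $P_{n-1}\in E_{n-1}$, where $E_{i+1}$ is the exceptional curve over $P_i$, so that the coefficients $e_i$ of $E_i$ in the log pull back satisfy $e_n\geqslant 1$ and $e_i<1$ for $i<n$. Let $D^i$ be the proper transform of $D$ after $i$ blow ups, and let $m_i=\mult_{P_i}(D^i)$. The sequence $m_i$ is non-increasing. For $i\geqslant 1$, call $P_i$ \emph{satellite} if it lies on two exceptional curves, and \emph{free} otherwise.

We claim that no free point comes after a satellite point. Let $P_i$ be the first satellite point. Then $i\geqslant 2$, and $P_i$ lies on the proper transform of $E_{i-1}$. Since $m_0-1=e_1<1$, we get
$$
2>m_0\geqslant m_{i-2}=D^{i-1}\cdot E_{i-1}\geqslant m_{i-1}+m_i\geqslant 2m_i.
$$
If $P_j$ is free for some $j>i$, then the log pull back near $P_j$ is $e_jE_j+D^j$, and $D^j\cdot E_j=m_{j-1}\leqslant m_i<1$. By Lemma~\ref{lemma:adjunction}, this contradicts $e_n\geqslant 1$. The claim follows.

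Hence there is a smooth germ $X=\{x_1=0\}$ whose proper transforms pass through all the free points. Each $P_i$ is then a node of the reduced total transform of $\{x_1x_2=0\}$, so all our blow ups are toric. Thus $E_n$ is the exceptional curve of a weighted blow up with weights $p\geqslant q$. By \eqref{equation:coefficient}, the inequality $v_t(D)\geqslant t+1$ holds for $t=\frac{p}{q}$. Let $a$ be the \emph{smallest} $t\geqslant 1$ for which it holds. This number exists and is rational, because $v_t(D)$ is a continuous piecewise linear function of $t$ with rational coefficients. This gives (i).

For (ii), put $r=(X\cdot Z)_P$ and suppose that $r<a$. By Lemma~\ref{lemma:weights}, we have $v_a(Z)=v_r(Z)$ and $v_r(\Omega)\leqslant(\Omega\cdot Z)_P\leqslant r$. Therefore
$$
v_a(D)-v_r(D)=v_a(\Omega)-v_r(\Omega)\leqslant\Big(\frac{a}{r}-1\Big)v_r(\Omega)\leqslant a-r.
$$
So $v_r(D)\geqslant r+1$, contrary to the minimality of $a$.
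\end{proof}

\section{Reduced plane curves}
\label{section:curves}

Here we prove Theorems~\ref{theorem:curves} and \ref{theorem:stability}. Let $C$ be a reduced plane curve of degree $d\geqslant 3$ such that
$$
c=\lct_P\big(\mathbb{P}^2,C\big)\leqslant\frac{5}{2d}.
$$
Proposition~\ref{proposition:key}, applied to $cC$, gives $X$ and $a$ with $v_a(C)\geqslant\frac{a+1}{c}$. Let $L$ be the line tangent to $X$ at $P$, put $r=(X\cdot L)_P\geqslant 2$, and let $e\in\{0,1\}$ be the coefficient of $L$ in $C$.

Choose affine coordinates $x,y$ centred at $P$ with $L=\{x=0\}$, and let $f(x,y)$ be the equation of $C$. Write $\wt_t(f)$ for the least weight of a monomial of $f$, where $x$ has weight $t$ and $y$ has weight $1$. Since $(C-eL)\cdot L=d-e$, Lemma~\ref{lemma:weights}(ii) gives
\begin{equation}
\label{equation:line}
v_t(C)=\wt_t(f)\leqslant et+d-e\qquad\text{for } 1\leqslant t\leqslant r.
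\end{equation}

We treat the cases $a\leqslant r$ and $a>r$ in turn. The formula for $c$ in the first case is due to Paemurru and Viswanathan \cite{PV}, who also remark that it can be read from the Newton polygon.

\begin{lemma}
\label{lemma:line}
Suppose that $a\leqslant r$, $c<\frac{2}{d-1}$ and $\mult_P(C)<d$. Then
$$
f=x^kg(x,y)+x^eh(x,y),
$$
where $k>\frac{d-1}{2}$, and $g$ and $h$ are forms of degrees $d-1-k$ and $d-e$ that are not divisible by $x$. Moreover, $c=\frac{2n+1}{nd+e}$, where $n=k-e$.
\end{lemma}

\begin{proof}
Put $m=\mult_P(C)$. We have $v_a(C)\leqslant am$, and $v_a(C)\leqslant a+d-1$ by \eqref{equation:line}. Hence
$$
(a+1)(d-1)<2v_a(C)\leqslant a(m+1)+d-1,
$$
so $m=d-1$. Thus $f=f_{d-1}+f_d$, where $f_i$ is a form of degree $i$. Let $x^k$ be the highest power of $x$ dividing $f_{d-1}$. Then
$$
\frac{(a+1)(d-1)}{2}<\wt_a(f)\leqslant ak+d-1-k,
$$
that is, $(a-1)(2k-d+1)>0$. So $k>\frac{d-1}{2}\geqslant e$. As $x^e$ is the highest power of $x$ dividing $f$, it is also the highest power dividing $f_d$. Therefore $f$ has the stated form, and
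$$
\frac{\wt_t(f)}{t+1}=\min\Big\{\frac{kt+d-1-k}{t+1},\ \frac{et+d-e}{t+1}\Big\}\qquad\text{for all } t\geqslant 1.
$$
This function is at most $\frac{1}{c}$ by \eqref{equation:coefficient}, applied to the germ of $L$, and it is at least $\frac{1}{c}$ at $t=a$. So its maximum is $\frac{1}{c}$. The first fraction increases with $t$ and the second decreases. They agree at $t=1+\frac{1}{n}$, where their value is $\frac{nd+e}{2n+1}$.
\end{proof}

In the second case we use the osculating conic of $X$. The pencil at the end of the argument also appears in \cite[\S 3]{Che17}.

\begin{lemma}
\label{lemma:conic}
Suppose that $a>r$. Then $c(d-e)>2$. If, in addition, $v_2(C)\leqslant d$, then $c=\frac{5}{2d}$, $v_2(C)=d$, and $C$ is an even P\l oski curve.
\end{lemma}

\begin{proof}
Proposition~\ref{proposition:key}(ii), applied to $L$, gives $2\leqslant r<c(d-e)\leqslant\frac{5}{2}$. This proves the first assertion and shows that $r=2$.

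Let $v_2(C)\leqslant d$. Then $\frac{2d}{5}(a+1)\leqslant v_a(C)\leqslant\frac{ad}{2}$ by Lemma~\ref{lemma:weights}(i), so $a\geqslant 4$. Conics form a $5$-dimensional linear system, so there is a conic $Z$ with $(X\cdot Z)_P\geqslant 5$. It is smooth, because no line meets $X$ at $P$ with multiplicity greater than $2$. Since $cC\cdot Z=2cd\leqslant 5$, Proposition~\ref{proposition:key}(ii) gives $a\leqslant(X\cdot Z)_P$. Let $\epsilon\in\{0,1\}$ be the coefficient of $Z$ in $C$. By Lemma~\ref{lemma:weights}(ii),
$$
2d+\frac{2d}{5}(a-4)\leqslant\frac{a+1}{c}\leqslant v_a(C)\leqslant\epsilon a+(C-\epsilon Z)\cdot Z=2d+\epsilon(a-4).
$$
As $\frac{2d}{5}>\epsilon$, we conclude that $a=4$, $c=\frac{5}{2d}$ and $v_4(C)=2d$.

Every member $Z'\ne 2L$ of the pencil spanned by $Z$ and $2L$ is a smooth conic with $(X\cdot Z')_P\geqslant 4$. Hence $(C\cdot Z')_P\geqslant v_4(C)=2d$. By B\'ezout's theorem, the member through any point of $C\setminus L$ is a component of $C$. So $C-eL$ is a union of $\frac{d-e}{2}$ such conics, and $v_2(C)=2e+(d-e)=d+e$. Thus $e=0$, and $C$ is an even P\l oski curve.
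\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:curves}]
The hypothesis reads $c\leqslant\frac{2}{d}+\frac{1}{d(d-2)}$. Since $d\geqslant 4$, it implies that $c<\frac{2}{d-1}$ and $c\leqslant\frac{5}{2d}$, and the last inequality is strict for $d\geqslant 5$. If $\mult_P(C)=d$, then $C$ consists of $d$ lines through $P$, which is case (1). So let $\mult_P(C)<d$.

Suppose that $a>r$. Then $c(d-e)>2$ forces $e=0$, so $v_2(C)\leqslant d$ by \eqref{equation:line}. By Lemma~\ref{lemma:conic}, we are in case (3).

Suppose that $a\leqslant r$. By Lemma~\ref{lemma:line},
$$
\frac{d-2e}{d(nd+e)}=c-\frac{2}{d}\leqslant\frac{1}{d(d-2)}.
$$
This gives $n\geqslant d-2$ if $e=0$, and $n\geqslant d-3$ if $e=1$. Hence $k\in\{d-1,d-2\}$. Give $x$ and $y$ the weights $n+1$ and $n$. After rescaling $x$ and $f$, the part of $f$ of least weight is $x^ky^{d-1-k}-x^ey^{d-e}$. The pairs
$$
(k,e)=(d-1,1),\quad(d-1,0),\quad(d-2,1),\quad(d-2,0)
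$$
give the four types and the four values of $c$ in case (2), in this order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:stability}]
We use the Hilbert--Mumford criterion \cite[Theorem~2.1]{MFK}. Give homogeneous coordinates rational weights with sum zero, not all zero, and let the weight of a form be the least weight of its monomials. A form is semistable (respectively, stable) if and only if its weight is non-positive (respectively, negative) for all choices of coordinates and weights.

Choose $P$ with $c=\lct(\mathbb{P}^2,C)$, and suppose that $C$ is semistable. By the criterion, $\wt_t(f)\leqslant\frac{d}{3}(t+1)$ for all rational $t\geqslant 1$, with strict inequality if $C$ is stable. Since $v_a(C)\geqslant\frac{2d}{5}(a+1)$, it follows from \eqref{equation:line} that $a>r$. Also $v_2(C)=\wt_2(f)\leqslant d$. By Lemma~\ref{lemma:conic}, $C$ is an even P\l oski curve with $c=\frac{5}{2d}$, and it is not stable because $\wt_2(f)=d$.

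Conversely, a smooth conic is semistable, since its discriminant is non-zero. The weight of a product of forms is the sum of their weights, so every union of smooth conics is semistable.
\end{proof}

\section{Smooth surfaces in $\mathbb{P}^3$}
\label{section:surfaces}

Here we prove Theorem~\ref{theorem:surfaces} and Corollary~\ref{corollary:surfaces}. Let $S\subset\mathbb{P}^3$ be a smooth surface of degree $d\geqslant 3$, and let $P\in S$. All hyperplane sections of $S$ are reduced, since a surface $wG+Q^2R=0$ with $w$ linear and $Q$ non-constant is singular where $w=G=Q=0$. Put $T=T_P$ and $\mu=\frac{d-1}{2}$, so that $\mu\geqslant 1$ and $d\leqslant 3\mu$.

Suppose that Theorem~\ref{theorem:surfaces} fails. Then there are a positive rational number $\lambda<\min\{\lct_P(S,T),\frac{1}{\mu}\}$ and an effective $\mathbb{Q}$-divisor $D\sim_{\mathbb{Q}}H$ such that $(S,\lambda D)$ is not log canonical at $P$. Choose such a $D$ with the fewest irreducible components. The next lemma collects observations from \cite[Remark~2.4 and \S 4]{Che17}.

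\begin{lemma}
\label{lemma:sections}
Let $Z=\sum Z_i$ be a hyperplane section of $S$, with irreducible components $Z_i$ of degrees $d_i$. Write $D=\sum\frac{s_i}{d_i}Z_i+\Delta$, where the support of $\Delta$ contains no $Z_i$, and put $s=\sum s_i$. Then $s\leqslant 1$, and
$$
\Delta\cdot Z_i=(1-s)d_i+2\mu s_i,\qquad\Big(D-\frac{s_i}{d_i}Z_i\Big)\cdot Z_i=(1-s_i)d_i+2\mu s_i.
$$
\end{lemma}

\begin{proof}
The curves $Z_i$ are coplanar, so $Z_i\cdot Z_j=d_id_j$ for $i\ne j$. Together with $Z\cdot Z_i=d_i$, this gives $Z_i^2=d_i^2-2\mu d_i$. Both formulas now follow from $D\cdot Z_i=d_i$. If some $s_i$ vanishes, then $\Delta\cdot Z_i\geqslant 0$ gives $s\leqslant 1$.

Suppose instead that $\epsilon=\min\frac{s_i}{d_i}$ is positive. The pair $(S,\lambda Z)$ is log canonical at $P$, because $Z$ is singular at $P$ only if $Z=T$. In particular $D\ne Z$, so $\epsilon<1$. Write $D=\epsilon Z+(1-\epsilon)D'$. Then $D'\sim_{\mathbb{Q}}H$ is effective and has fewer components than $D$, and $(S,\lambda D')$ is not log canonical at $P$ by convexity. This contradicts the choice of $D$.
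\end{proof}

Apply Proposition~\ref{proposition:key} to $\lambda D$, and write $v=v_a$. Then
\begin{equation}
\label{equation:large}
v(D)>\mu(a+1).
\end{equation}

\begin{lemma}
\label{lemma:tangent}
One has $a>2$ and $(X\cdot T)_P=2$.
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{lemma:sections} for $Z=T$, and denote the components by $T_i$. All sums below run over the components through $P$. Put
$$
m_i=\mult_P(T_i),\qquad m=\sum m_i\geqslant 2,\qquad u_i=\frac{v(T_i)}{m_i},\qquad M=\frac{a}{m}\sum\frac{d_i}{u_i}.
$$
Since $1\leqslant u_i\leqslant a$, we have $u_i+\frac{a}{u_i}\leqslant a+1$. Lemma~\ref{lemma:weights}(iii) gives
$$
m_iv(\Delta)\leqslant\frac{a}{u_i}\big((1-s)d_i+2\mu s_i\big).
$$
Add these inequalities and divide by $m$. Using $m\geqslant 2$ and $\frac{m_i}{d_i}\leqslant 1\leqslant\mu$, we obtain
\begin{align*}
v(D)=v(\Delta)+\sum s_i\frac{m_i}{d_i}u_i&\leqslant(1-s)M+\mu\sum s_i\Big(\frac{a}{u_i}+u_i\Big)\\
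&\leqslant(1-s)M+s\mu(a+1).
\end{align*}
Hence $M>\mu(a+1)$ by \eqref{equation:large}. On the other hand, $M\leqslant\frac{ad}{m}$. As $d\leqslant 3\mu$, this forces $m=2$. Then $ad>(d-1)(a+1)$, so $a>d-1\geqslant 2$.

Suppose that $(X\cdot T)_P\geqslant 3$. If only one component $T_1$ passes through $P$, its local equation has order $2$ and does not contain $x_2^2$. So $2u_1=v(T_1)\geqslant 3$, and $M\leqslant\frac{ad}{3}\leqslant\mu a$, a contradiction.

Otherwise, exactly two components $T_1$ and $T_2$ pass through $P$. Both are smooth there and have degree at most $d-1=2\mu$, and we may assume that $(X\cdot T_1)_P\geqslant 2$. By Lemma~\ref{lemma:sections}, we have $\lambda(D-\frac{s_1}{d_1}T_1)\cdot T_1\leqslant 2\lambda\mu<2$. So $a\leqslant(X\cdot T_1)_P$ by Proposition~\ref{proposition:key}(ii), and $u_1=a$. Then $M\leqslant\frac{1}{2}(d_1+ad_2)\leqslant\mu(a+1)$, again a contradiction.
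\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:surfaces}]
Planes form a $3$-dimensional linear system, so there is a hyperplane section $Z$ with $(X\cdot Z)_P\geqslant 3$. By Lemma~\ref{lemma:tangent}, we have $Z\ne T$, so $Z$ is smooth at $P$. Let $Z_1$ be its component through $P$, and use the notation of Lemma~\ref{lemma:sections}. Since $(X\cdot Z_1)_P\geqslant 3$, the curve $Z_1$ is not contained in $T$. Every line in $S$ through $P$ is contained in $T$, so $d_1\geqslant 2$.

We have $\lambda(D-\frac{s_1}{d_1}Z_1)\cdot Z_1\leqslant\lambda d<3$. Thus $a\leqslant(X\cdot Z_1)_P$ by Proposition~\ref{proposition:key}(ii), and Lemma~\ref{lemma:weights}(ii) gives
$$
v(D)\leqslant\frac{s_1a}{d_1}+(1-s_1)d_1+2\mu s_1\leqslant\max\Big\{d,\ \frac{a}{2}+2\mu\Big\}\leqslant\mu(a+1).
$$
The last step holds because $a>2$, so that $d\leqslant 3\mu\leqslant\mu(a+1)$ and $\frac{a}{2}\leqslant\mu(a-1)$. This contradicts \eqref{equation:large}.
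\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:surfaces}]
Suppose that $\alpha_P(S)<\frac{2d-3}{d(d-2)}$. Then $\alpha_P(S)=\lct_P(S,T)$ by Theorem~\ref{theorem:surfaces}. A general projection of $S$ to its tangent plane is a local analytic isomorphism at $P$ and is the identity on $T$. So $\lct_P(S,T)=\lct_P(\mathbb{P}^2,T)$. For $d\geqslant 4$, this number lies in $\Lambda$ by Theorem~\ref{theorem:curves}. For $d=3$, a point of a reduced cubic with threshold less than $1$ is an ordinary triple point, a tacnode or a cusp. Their thresholds $\frac{2}{3}$, $\frac{3}{4}$ and $\frac{5}{6}$ lie in $\Lambda$.

The second assertion follows from the first, because $\Lambda$ is finite and $\alpha_P(S)\leqslant\lct_P(S,T_P)$ for every $P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
M.~Aprodu, D.~Naie, \emph{Log-canonical threshold for curves on a smooth surface}, arXiv:0707.0783.

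\bibitem{Che01}
I.~Cheltsov, \emph{Log canonical thresholds on hypersurfaces}, Sb. Math. \textbf{192} (2001), 1241--1257.

\bibitem{Che14}
I.~Cheltsov, \emph{Del Pezzo surfaces and local inequalities}, in: Automorphisms in birational and affine geometry, Springer Proc. Math. Stat. \textbf{79} (2014), 83--101.

\bibitem{Che17}
I.~Cheltsov, \emph{Worst singularities of plane curves of given degree}, J. Geom. Anal. \textbf{27} (2017), 2302--2338; arXiv:1409.6186.

\bibitem{FJ}
C.~Favre, M.~Jonsson, \emph{Valuations and multiplier ideals}, J. Amer. Math. Soc. \textbf{18} (2005), 655--684.

\bibitem{Kawakita}
M.~Kawakita, \emph{Divisors computing the minimal log discrepancy on a smooth surface}, arXiv:1606.01611.

\bibitem{KSC}
J.~Koll\'ar, K.~Smith, A.~Corti, \emph{Rational and nearly rational varieties}, Cambridge University Press, 2004.

\bibitem{MFK}
D.~Mumford, J.~Fogarty, F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

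\bibitem{Paemurru}
E.~Paemurru, \emph{Reading the log canonical threshold of a plane curve singularity from its Newton polyhedron}, arXiv:2404.18238.

\bibitem{PV}
E.~Paemurru, N.~Viswanathan, \emph{Log canonical thresholds of high multiplicity reduced plane curves}, Glasg. Math. J. (2025); arXiv:2311.00963.

\bibitem{Ploski}
A.~P\l oski, \emph{A bound for the Milnor number of plane curve singularities}, Cent. Eur. J. Math. \textbf{12} (2014), 688--693.

\bibitem{Vis}
N.~Viswanathan, \emph{Lowest log canonical thresholds of a reduced plane curve of degree $d$}, Eur. J. Math. \textbf{6} (2020), 1216--1235.

\end{thebibliography}

\end{document}
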